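\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{questions*}{Questions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\Svf}{\mathrm{S}_{vf}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}

\begin{document}

\title{Virtual fibers determine hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

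\begin{abstract}
Given a hyperbolic $3$-manifold, one may list the Kleinian surface groups contained in its fundamental group, and ask what the list remembers. McReynolds and Reid proved that it leaves finitely many possibilities for a closed manifold, and asked whether it can leave more than one. We show that it cannot: an orientable hyperbolic $3$-manifold of finite volume is determined up to isometry by its virtual fibers. In the closed case it is enough to know, for each commensurability class of pseudo-Anosov maps, the least genus in which the class occurs as the monodromy of a finite cover. We also show that every finite quotient of the fundamental group is the image of a virtual fiber. An appendix treats towers of homology covers of special cube complexes, in the form that we need.
\end{abstract}

\maketitle

\section{Introduction: the surfaces of a hyperbolic manifold}

A discrete group of isometries can be examined through its subgroups of a given type, each recorded up to conjugacy in the ambient Lie group. For the cyclic subgroups of a closed hyperbolic $3$-manifold group, the record is the set of complex lengths of closed geodesics. It does not determine the manifold, even if multiplicities are kept. The mechanism is the one behind Gassmann's number fields with equal zeta functions, and was brought to geometry by Sunada \cite{Sun}: in a finite group, the elements of one subgroup may be conjugate one at a time into a second subgroup, although no single conjugation works for all of them.

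Let us go up one dimension. Let $M=\bbH^3/\Gamma$ be an orientable hyperbolic $3$-manifold of finite volume. A \emph{virtual fiber} of $M$ is the fiber group $G<\Gamma$ of a finite cover of $M$ that fibers over the circle. Such covers exist by the work of Agol and Wise. Write $\Svf(M)$ for the set of $\PSL$-conjugacy classes of virtual fibers of $M$. When $M$ is closed, this is part of the set $\mathrm S(M)$ of conjugacy classes of all closed orientable surface subgroups of $\Gamma$.

\begin{questions*}
Can two non-isometric closed hyperbolic $3$-manifolds have the same surfaces? Can they have the same virtual fibers? What happens for manifolds with cusps?
\end{questions*}

These questions are due to McReynolds and Reid \cite[\S1, and Remarks (2), (3) in \S3]{MR}, who ask the first one with multiplicities. They proved that the closed manifolds with a given set $\Svf$ are commensurable and finite in number. On the other hand, they had earlier used a variant of Sunada's method to build non-isometric manifolds with the same totally geodesic surfaces \cite{MRgenus}. We answer the three questions as follows.

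\begin{thm}\label{theo;intro}
Let $M_1,M_2$ be orientable hyperbolic $3$-manifolds of finite volume. Then $M_1$ covers $M_2$ if and only if every virtual fiber of $M_1$ is conjugate, by an isometry of $\bbH^3$, into $\pi_1(M_2)$.

In particular, $M_1$ and $M_2$ are isometric if $\Svf(M_1)=\Svf(M_2)$, or if they are closed and $\mathrm S(M_1)=\mathrm S(M_2)$.
\end{thm}

For closed manifolds much less information suffices. Following Calegari, Sun and Wang \cite{CSW}, two pseudo-Anosov maps are \emph{commensurable} if they lift to a common finite cover of their surfaces, on which the lifts have isotopic non-zero powers.

\begin{defn}
For a pseudo-Anosov map $\phi$ of a closed orientable surface, $g_M(\phi)$ is the least genus of the fiber of a finite cover of $M$ whose monodromy is commensurable with $\phi$. It is $\infty$ if there is no such cover.
\end{defn}

\begin{thm}\label{theo;genus}
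Let $M_1,M_2$ be closed orientable hyperbolic $3$-manifolds. Then $M_1$ covers $M_2$ if and only if $g_{M_2}\leq g_{M_1}$. In particular, the function $g_M$ determines $M$ up to isometry.
\end{thm}

The difficulty lies in the step from commensurability to isometry. Two commensurable manifolds share all the virtual fibers of a common cover, so one needs fibers that stay out of such covers. The virtual fibering theorem does not supply them, because its proof begins by passing to a finite cover over which one has no control. Both theorems will follow from the next one, which provides that control.

\begin{thm}\label{theo;fiber}
Let $M=\bbH^3/\Gamma$ be orientable and of finite volume, and let $V>0$. There is a finite cover $\bbH^3/\Gamma'$ of $M$ that fibers over the circle, with a fiber group $G$ such that:
\begin{enumerate}
\item every lattice of $\PSL$ of covolume at most $V$ that contains $G$ contains $\Gamma$;
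\item if $M$ is closed, the commensurator of $G$ in $\PSL$ is equal to $\Gamma'$.
\end{enumerate}
\end{thm}

\begin{coro}\label{coro;quotient}
For every epimorphism $\pi$ from $\Gamma$ to a finite group $Q$, there is a virtual fiber $G<\Gamma$ with $\pi(G)=Q$.
\end{coro}

The quasi-Fuchsian counterpart of this corollary was recently proved by Lafont, Rao and Sun \cite{LRS}, with the good pants construction. It does not seem to answer the questions above, since two lattices that share a quasi-Fuchsian subgroup need not even be commensurable.

Our plan comes from the work of Dahmani and Mj on class numbers of pseudo-Anosov automorphisms \cite{DM}. They place all the fibers of a commensurated conjugacy class in $\PSL$ by Mostow rigidity. They then confine these fibers to a single lattice, the commensurator of one of them, which is discrete by a theorem of Leininger, Long and Reid \cite{LLR}. What remains is a finite problem about subgroups. We carry out the confinement \emph{before} the fiber is chosen. Only finitely many lattices can then compete with $\Gamma$, and we build a fiber that escapes the unwanted ones. The single lattice of \cite{DM} is what gives assertion (2), and with it Theorem \ref{theo;genus}.

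The proof gives no bound on the genus of $G$. We do not know whether Theorem \ref{theo;genus} extends to manifolds with cusps, or whether the quasi-Fuchsian surfaces alone determine $M$.

\medskip
\paragraph{\bf Summary of the paper.} In Section 2 we study the lattices that contain a fiber, or a normal subgroup, of a given lattice. This reduces assertion (1) to a question about finite quotients. In Section 3 we build cubulated quotients of $\Gamma$ whose kernels are onto a prescribed finite quotient. We use them in Section 4 to find a suitable fibered cover. In Section 5 we select the fibration and prove the statements above. The appendix contains the lemma on special cube complexes used in Section 4.

\section{Lattices containing a fiber}

This section leads to Lemma \ref{lem;criterion}, our criterion for assertion (1) of Theorem \ref{theo;fiber}. All lattices are lattices of $\PSL$, and $\Gamma$ is a torsion-free one. The commensurator in $\PSL$ of a subgroup $A$ is denoted by $\Lambda(A)$.

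A \emph{fibered class} of $\Gamma$ is a non-zero homomorphism $\Gamma\to\bbZ$ with finitely generated kernel. By Stallings' theorem \cite{Sta}, these kernels are exactly the fiber groups of the fibrations of $\bbH^3/\Gamma$. Each fibered class lies in an open cone of $H^1(\Gamma;\bbR)$ whose integral points are all fibered \cite{Th}.

\begin{thm}[\cite{LLR}, see also \cite{Mj}]\label{theo;LLR}
If $\Gamma$ is uniform and $G$ is the kernel of a fibered class of $\Gamma$, then $\Lambda(G)$ is discrete. It is therefore a uniform lattice, containing $\Gamma$ with finite index.
\end{thm}

We regard the spaces $H^1(A;\bbQ)$, for $A$ commensurable with $\Gamma$, as subspaces of their direct limit under the restriction maps, which are injective. The group $\Lambda(\Gamma)$ acts on this limit by $(x\theta)(g)=\theta(x^{-1}gx)$. By transfer, $H^1(A;\bbQ)$ is the subspace fixed by $A$. A class $\theta$ can be evaluated on any $g\in\Gamma$, by setting $\theta(g)=\theta(g^m)/m$ for sufficiently divisible $m$.

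\begin{lemma}\label{lem;stabilizer}
If $\Gamma$ is uniform and $\psi$ is a fibered class with kernel $G$, then $\Lambda(G)=\{x\in\Lambda(\Gamma) : x\psi=\pm\psi\}$.
\end{lemma}

\begin{proof}
Theorem \ref{theo;LLR} gives $\Lambda(G)\subset\Lambda(\Gamma)$. For $x\in\Lambda(\Gamma)$, the classes $\psi$ and $x\psi$ are defined on $A=\Gamma\cap x\Gamma x^{-1}$, with kernels $A\cap G$ and $A\cap xGx^{-1}$. These kernels are commensurable exactly when the classes are proportional. So $\Lambda(G)$ is the stabilizer of the line $\bbQ\psi$. Its finite index subgroup $\Gamma$ acts trivially on this line, hence it acts by $\pm1$.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem;conjugates}
A non-elementary discrete group $H$ is contained in only finitely many conjugates of a given lattice $L$.
\end{lemma}

\begin{proof}
Pick loxodromic elements $a,b\in H$ with no common fixed point, and a point $o\in\bbH^3$. Suppose that $H\subset gLg^{-1}$. The loxodromic element $g^{-1}ag$ of $L$ moves $g^{-1}o$ by $d(o,ao)$. A point deep in a cusp of $L$ is moved this little only by elements that preserve a horoball, and these are not loxodromic. So $g^{-1}o$ projects into a compact subset of $\bbH^3/L$ that is independent of $g$. After multiplying $g$ on the right by an element of $L$, we may assume that $g$ lies in a fixed compact set. The pair $(g^{-1}ag,g^{-1}bg)$ then belongs to a fixed finite subset of $L\times L$. This pair determines $g$, because $\langle a,b\rangle$ has trivial centralizer.
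\end{proof}

\begin{lemma}\label{lem;finitely_many}
Let $R$ be a non-trivial normal subgroup of $\Gamma$. Every lattice containing $R$ is commensurable with $\Gamma$, and for each $V$ only finitely many of these lattices have covolume at most $V$.
\end{lemma}

\begin{proof}
The limit set of $R$ is the whole sphere, so $R$ is non-elementary. Let $L$ be a lattice containing $R$. The group $\Gamma$ permutes the finitely many conjugates of $L$ that contain $R$. Hence a finite index subgroup of $\Gamma$ lies in the normalizer of $L$, which is a lattice containing $L$. So $L$ is commensurable with $\Gamma$.

The lattices commensurable with $\Gamma$ of covolume at most $V$ form finitely many conjugacy classes. For arithmetic $\Gamma$ this is Borel's theorem \cite[Theorem 8.2]{Bor}. Otherwise $\Lambda(\Gamma)$ is a lattice by Margulis' theorem \cite{Mar}, and they are subgroups of it of bounded index. Lemma \ref{lem;conjugates} finishes the proof.
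\end{proof}

From now on $V>0$ is fixed.

\begin{defn}
A subgroup $A$ of a lattice $\Gamma$ is \emph{$V$-dense} in $\Gamma$ if every lattice of covolume at most $V$ that contains $A$ contains $\Gamma$.
\end{defn}

This relation is transitive, and a subgroup of $\Gamma$ that contains a $V$-dense subgroup is $V$-dense.

\begin{lemma}\label{lem;criterion}
Let $R$ be a non-trivial normal subgroup of $\Gamma$. There is a finite index normal subgroup $D=D(\Gamma,R)$ of $\Gamma$ such that every subgroup $A$ with $R\subset A\subset\Gamma$ and $AD=\Gamma$ is $V$-dense in $\Gamma$.
\end{lemma}

\begin{proof}
Let $D$ be the intersection of $\Gamma$ with all the lattices of covolume at most $V$ that contain $R$. These form a finite $\Gamma$-invariant set of lattices commensurable with $\Gamma$, so $D$ is normal and of finite index. A lattice of covolume at most $V$ that contains $A$ belongs to this set, hence contains $AD$.
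\end{proof}

Note that $D$ depends on $R$. We must therefore always fix $R$ first, and still be free to deal with an arbitrary $D$ afterwards.

\section{Cubulated quotients}

Our goal here is Proposition \ref{prop;quotient}. We kill large powers of a few well chosen elements of $\Gamma$. One exponent is fixed in advance and provides $R$. The others are chosen later, coprime to the index of $D$. Dehn filling theory controls subgroups in the quotient, and cubical small cancellation shows that the quotient has many finite quotients.

The group $\Gamma$ acts freely and cocompactly on a CAT(0) cube complex $\tX$ whose hyperplane stabilizers are virtually quasi-Fuchsian surface groups. This is due to Bergeron and Wise \cite{BW} in the closed case, using the surfaces of Kahn and Markovic \cite{KM}, and to Cooper and Futer \cite{CF} in the cusped case, where the surfaces may have punctures. We subdivide $\tX$ so that no element exchanges the two sides of a hyperplane. Every non-trivial element then has a combinatorial axis \cite{Hag}. Let $\calW$ be a finite set of representatives of the conjugacy classes of hyperplane stabilizers.

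We will use two known results. The first combines the Dehn filling theorem \cite{Osin} with the results of Groves and Manning on long and wide fillings \cite[\S4 and Proposition 6.2]{GM}, which extend those of \cite{AGM}.

\begin{thm}\label{theo;filling}
Let $\Gamma$ be torsion-free and hyperbolic relative to a finite family $\calP$. Let $\calH$ be a finite family of relatively quasiconvex subgroups, and $\Phi\subset\Gamma$ a finite set. For each $H\in\calH$, take representatives of the $H$-conjugacy classes of its infinite maximal parabolic subgroups, and conjugate them into members of $\calP$. Let $\calA$ be the resulting finite family.

There is a finite set $S\subset\Gamma\setminus\{1\}$ with the following property. Let $N_P\lhd P$, for $P\in\calP$, be disjoint from $S$, and suppose that $A\cap N_P=1$ and $S\cap AN_P\subset A$ whenever $A\in\calA$ lies in $P$. Let $\bar\Gamma$ be the quotient of $\Gamma$ by the normal closure of the $N_P$. Then:
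\begin{enumerate}
\item $\bar\Gamma$ is hyperbolic relative to the groups $P/N_P$;
\item each $H\in\calH$ injects in $\bar\Gamma$, with relatively quasiconvex image;
\item $\bar f\notin\bar B\bar C$ for all $B,C\in\calH$ and $f\in\Phi\setminus BC$.
\end{enumerate}
\end{thm}

The second is the cubulation criterion of Futer and Wise. Here $\|Y\|$ is the length of a shortest essential closed edge path in $Y$.

\begin{thm}[{\cite[Theorem 3.5]{FW}}]\label{theo;FW}
Let $X$ be a compact non-positively curved cube complex with $\pi_1X$ hyperbolic. Let $Y_1,\dots,Y_k\to X$ be local isometries from compact complexes, each of which deformation retracts onto a closed combinatorial geodesic. Assume, for each $i$, that:
\begin{enumerate}
\item in $\tX$, the intersection of a lift $\tY_i$ with a different lift of any $Y_j$, or with the carrier of a hyperplane disjoint from $\tY_i$, has diameter less than $\|Y_i\|/20$;
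\item every hyperplane of $Y_i$ has contractible complement, and has an embedded carrier of diameter less than $\|Y_i\|/20$.
\end{enumerate}
Then the quotient of $\pi_1X$ by the normal closure of the $\pi_1Y_i$ acts properly and cocompactly on a CAT(0) cube complex.
\end{thm}

Say that an element of $\Gamma$ is \emph{transverse} to a family $\calH$ of subgroups if it is non-trivial and none of its non-trivial powers is conjugate in $\Gamma$ into a member of $\calH$.

\begin{lemma}\label{lem;transverse}
Let $\Gamma$ be uniform, and let $\calH$ be a finite family of quasiconvex subgroups of infinite index. Then $\Gamma$ is generated by finitely many elements transverse to $\calH$. It also has a non-elementary subgroup whose non-trivial elements are all transverse to $\calH$.
\end{lemma}

\begin{proof}
Consider the geodesics of $\bbH^3$ with both endpoints in the limit set of one member of $\calH$. Let $Z\subset T^1M$ be the set of unit vectors tangent to their projections. It is compact and invariant under the geodesic flow. It is a proper subset, because the limit sets are nowhere dense, so that their countably many translates do not cover the sphere. Periodic orbits are dense, so there is $a\in\Gamma$ whose periodic orbit is at distance more than some $\epsilon>0$ from $Z$. A non-trivial element that is not transverse has its periodic orbit in $Z$. Thus an element is transverse as soon as its periodic orbit comes within $\epsilon$ of that of $a$ or $a^{-1}$.

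No $g\in\Gamma$ sends the attracting point of $a$ to its repelling point, since $g$ would then reverse the axis of $a$ and have order two. Therefore the fixed points of $a^mga^m$ converge to those of $a$, and $a^mga^m$ is transverse for large $m$. Letting $g$ run over a finite generating set, and adding $a$, we get the first assertion.

Now let $b$ be a conjugate of $a$ with a different axis. For large $m$, the group $\langle a^m,b^m\rangle$ is a Schottky group. The axis of each of its non-trivial elements follows a translate of the axis of $a$, at a distance bounded independently of $m$, along a stretch whose length tends to infinity with $m$. In the middle of this stretch the two geodesics are $\epsilon$-close in the unit tangent bundle, up to orientation.
\end{proof}

\begin{prop}\label{prop;quotient}
Let $\Gamma$ be uniform. Let $\calH$ be a finite family of quasiconvex subgroups of infinite index, let $\Phi\subset\Gamma$ be finite, and let $\gamma$ be a primitive element transverse to $\calH\cup\calW$.

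There is a normal subgroup $R$ of $\Gamma$, containing a non-trivial power of $\gamma$, with the following property. For every finite index normal subgroup $D$ of $\Gamma$, there are normal subgroups $N,K$ of $\Gamma$, with $R\subset N\subset K$ and $K$ of finite index, such that:
\begin{enumerate}
\item[(a)] $ND=\Gamma$;
\item[(b)] $f\notin BCK$ for all $B,C\in\calH$ and $f\in\Phi\setminus BC$;
\item[(c)] if $u\in\Phi\setminus\{1\}$ lies in a member of $\calH$, then some homomorphism $\theta:K\to\bbZ$ vanishes on $N$ and has $\theta(u)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r_1=\gamma$. Apply Lemma \ref{lem;transverse} to $\calH\cup\calW\cup\{\langle\gamma\rangle\}$. Replace each generator by its primitive root, and discard those that are conjugate to an earlier one or to its inverse. We obtain elements $r_2,\dots,r_k$ that normally generate $\Gamma$. The groups $\langle r_1\rangle,\dots,\langle r_k\rangle$ are maximal cyclic and pairwise non-conjugate, and every $r_i$ is transverse to $\calH\cup\calW$. For positive integers $n_1,\dots,n_k$, consider
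\[ \bar\Gamma=\Gamma/\langle\!\langle r_1^{n_1},\dots,r_k^{n_k}\rangle\!\rangle. \]

The group $\Gamma$ is hyperbolic relative to the $\langle r_i\rangle$, and the members of $\calH$ are relatively quasiconvex \cite{Bow,Hru}. By transversality, the family $\calA$ of Theorem \ref{theo;filling} is empty. So that theorem applies as soon as all the $n_i$ are large. The peripheral quotients are finite, hence $\bar\Gamma$ is hyperbolic, and the members of $\calH$ embed in it as quasiconvex subgroups.

We next check that Theorem \ref{theo;FW} applies to $X=\tX/\Gamma$ when all the $n_i$ are large. Let $\tY_i$ be the combinatorial convex hull of a combinatorial axis of $r_i$. The group $\langle r_i\rangle$ acts cocompactly on it \cite{SW}. The complex $Y_i=\tY_i/\langle r_i^{n_i}\rangle$ is compact, and deformation retracts onto the image of the axis. Its systole $\|Y_i\|$ is $n_i$ times the translation length of $r_i$.

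Consider the pairs $(v,T)$, where $v$ is a vertex of $\tY_i$, and $T$ is either a hyperplane whose carrier contains $v$, or a translate of some $\tY_j$ that contains $v$. These pairs form finitely many $\langle r_i\rangle$-orbits, say at most $c$. If some $T$ occurs with more than $c$ vertices, then a non-trivial power of $r_i$ preserves $T$. For a hyperplane this contradicts transversality. For $T=g\tY_j$ it forces $\langle r_i\rangle=g\langle r_j\rangle g^{-1}$, hence $i=j$, $g\in\langle r_i\rangle$ and $T=\tY_i$. Thus the intersection of $\tY_i$ with the carrier of any hyperplane, or with any other translate of a $\tY_j$, has at most $c$ vertices. Being convex, it has diameter at most $c$.

This gives condition (1) for large $n_i$. It also shows that the carriers of the hyperplanes of $Y_i$ are embedded and have bounded diameter. Every hyperplane $W$ of $\tY_i$ crosses the axis, by definition of the hull, and for large $n_i$ it is disjoint from $r_i^{n_i}W$. The complement in $Y_i$ of the image of $W$ is then homeomorphic to the region of $\tY_i$ between $W$ and $r_i^{n_i}W$. This region is convex, hence contractible, and condition (2) holds.

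Fix $n_0$ such that all of the above holds whenever every $n_i\geq n_0$, and set $R=\langle\!\langle r_1^{n_0}\rangle\!\rangle$. Given $D$, choose $n\geq n_0$ coprime to $[\Gamma:D]$, and set
\[ N=\langle\!\langle r_1^{n_0},r_2^{n},\dots,r_k^{n}\rangle\!\rangle. \]
In $\Gamma/D$, the elements $r_i$ and $r_i^n$ generate the same subgroup. Since $r_2,\dots,r_k$ normally generate $\Gamma$, we get (a).

The group $\bar\Gamma=\Gamma/N$ is hyperbolic and cocompactly cubulated, so it is virtually compact special by Agol's theorem \cite{Ag13}. Its quasiconvex subgroups are therefore separable, and each has a finite index subgroup that is a virtual retract \cite{HW}. It follows that a product of two quasiconvex subgroups is separable \cite{Min}. By Theorem \ref{theo;filling}(3), we thus have $\bar f\notin\bar B\bar C\bar K$, for the triples in (b) and all sufficiently deep finite index normal subgroups $\bar K$ of $\bar\Gamma$. For $u$ as in (c), the element $\bar u$ has infinite order by Theorem \ref{theo;filling}(2). A virtual retraction onto a finite index subgroup of $\langle\bar u\rangle$ gives a homomorphism $\bar K\to\bbZ$ that is non-zero on $\bar u$, again for all sufficiently deep $\bar K$. We take for $K$ the preimage of such a $\bar K$.
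\end{proof}

If we give up the choice of $\gamma$, we can allow cusps.

\begin{coro}\label{coro;quotient_general}
Let $\Gamma$ be any torsion-free lattice, $\calH$ a finite family of hyperplane stabilizers, and $\Phi\subset\Gamma$ a finite set. There is a non-trivial normal subgroup $R$ of $\Gamma$ with the following property. For every finite index normal subgroup $D$, there are normal subgroups $N,K$ of $\Gamma$, with $R\subset N\subset K$ and $K$ of finite index, such that \textup{(a)} and \textup{(b)} hold, and some non-zero homomorphism $K\to\bbZ$ vanishes on $N$.
\end{coro}

\begin{proof}
If $\Gamma$ is uniform, choose $u\neq1$, add $\langle u\rangle$ to $\calH$ and $u$ to $\Phi$, and apply Proposition \ref{prop;quotient} with a primitive $\gamma$ provided by Lemma \ref{lem;transverse}. This works for any finite family of quasiconvex subgroups of infinite index.

Otherwise, apply Theorem \ref{theo;filling} with $\calP$ the cusp subgroups. The members of $\calH$ are geometrically finite, hence relatively quasiconvex \cite{Hru}, and the groups of $\calA$ are cyclic. In each $P\cong\bbZ^2$, let $N_P$ be generated by a long slope $\sigma$ that has large intersection number with the generator $a$ of every $A\in\calA$ lying in $P$. If $s=a^j\sigma^l$ belongs to $S$, its intersection number with $a$ is bounded, so $l=0$. Thus the hypotheses of the theorem hold. By Thurston's Dehn surgery theorem, we may assume that the quotient $\bar\Gamma$ is the group of a closed hyperbolic $3$-manifold.

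The members of $\calH$ embed in $\bar\Gamma$. Their images are relatively quasiconvex with respect to cyclic peripheral subgroups, so they are undistorted \cite{Hru}, hence quasiconvex. They have infinite index, being virtually free or surface groups. Apply the uniform case to $\bar\Gamma$, with the images of $\calH$, $\Phi$ and $D$, and pull $R$, $N$, $K$ back to $\Gamma$. Property (a) is preserved because $N$ contains the kernel of the filling, and (b) follows from Theorem \ref{theo;filling}(3).
\end{proof}

\section{Dense fibered covers}

We now go through the two stages of the proof of virtual fibering, keeping every subgroup $V$-dense. Proposition \ref{prop;special} gives a special cover, and Proposition \ref{prop;fibered} a fibered one.

We use the following form of the conditions of Haglund and Wise \cite{HW} on a non-positively curved cube complex. They pass to covers.
\begin{enumerate}
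\item[(S1)] Every hyperplane is two-sided.
\item[(S2)] Distinct half-edges at a vertex are dual to distinct hyperplanes.
\item[(S3)] Two half-edges at a vertex that are dual to crossing hyperplanes form a corner of a square.
\end{enumerate}

\begin{prop}\label{prop;special}
Every torsion-free lattice $\Gamma$ has a $V$-dense normal subgroup $K$ of finite index such that $\tX/K$ satisfies \textup{(S1)}, \textup{(S2)} and \textup{(S3)}.
\end{prop}

\begin{proof}
The reduction to double cosets is that of Haglund and Wise. Say that two hyperplanes of $\tX$, possibly equal, \emph{touch} if their carriers meet. Let $(W_i,W_i')$ represent the finitely many $\Gamma$-orbits of ordered touching pairs, and let $B_i,C_i$ be the stabilizers of $W_i,W_i'$. By cocompactness, the set of $g\in\Gamma$ such that $gW_i'$ touches $W_i$ is a finite union of double cosets $B_ifC_i$. Let $\Phi$ consist of representatives $f$ of all these double cosets, and let $\calH$ consist of the $B_i$ and $C_i$.

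Corollary \ref{coro;quotient_general} gives $R$, and then, for $D=D(\Gamma,R)$, it gives $N$ and $K$. Since $R\subset K$ and $KD=\Gamma$, the group $K$ is $V$-dense by Lemma \ref{lem;criterion}.

Suppose that $k\in K$ and that $kW_i'$ touches $W_i$. Then $k\in B_ifC_i$ for some $f\in\Phi$, so $f\in B_iKC_i=B_iC_iK$. By (b), $f\in B_iC_i$, and therefore $k\in B_iC_i$. As $K$ is normal, we have proved:
\begin{itemize}
\item[$(*)$] if $k\in K$, and both $W'$ and $kW'$ touch $W$, then $kW'=bW'$ for some $b\in\Gamma$ stabilizing $W$.
\end{itemize}

Condition (S1) holds because $\Gamma$ acts without inversions. Two half-edges violating (S2) lift to distinct half-edges at a vertex of $\tX$, dual to $W$ and $kW$ with $k\in K$. Then $(*)$, with $W'=W$, gives $kW=W$. This is impossible, since $\tX$ satisfies (S2). Two half-edges as in (S3) lift to half-edges at a vertex, dual to $W$ and $kW'$, where $W'$ crosses $W$. By $(*)$, $kW'$ also crosses $W$. Since $\tX$ satisfies (S3), the half-edges form a corner of a square.
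\end{proof}

Recall Agol's criterion \cite[Theorem 5.1]{Ag08}, in the form stated in the introduction of \cite{AS}. Let $K_0$ be a torsion-free lattice, and let $K_0\supset K_1\supset\cdots$ be finite index normal subgroups with trivial intersection. Assume that each $K_{j+1}$ contains the kernel of $K_j\to H_1(K_j;\bbQ)$. Then some $K_j$ has a fibered class.

\begin{prop}\label{prop;fibered}
Every torsion-free lattice has a $V$-dense subgroup of finite index that has a fibered class.
\end{prop}

\begin{proof}
Let $K_0$ be given by Proposition \ref{prop;special}. Once $K_j$ is defined, let $D_j=D(K_j,[K_j,K_j])$, choose a prime $p_j$ that does not divide $[K_j:D_j]$, and set
\[ K_{j+1}=\ker\big(K_j\to (H_1(K_j;\bbZ)/\mathrm{torsion})\otimes\bbZ/p_j\big). \]
This subgroup contains $[K_j,K_j]$. Its index in $K_j$ is a power of $p_j$, so $K_{j+1}D_j=K_j$. By Lemma \ref{lem;criterion}, it is $V$-dense in $K_j$. By transitivity, all the $K_j$ are $V$-dense in the original lattice. They are characteristic in $K_0$, and they have trivial intersection by Lemma \ref{lem;tower}. Agol's criterion applies.
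\end{proof}

\section{Choosing the fiber}

It remains to pick the fibration. Lemma \ref{lem;class} shows that many fibered classes of a further cover have $V$-dense kernel, which gives assertion (1) of Theorem \ref{theo;fiber}. For assertion (2), we trap the commensurator of the new fiber in the commensurator of an old one, and then cut it down by means of Lemma \ref{lem;asymmetry}. The proofs of the results of the introduction close the section.

If $R$ is a non-trivial normal subgroup of a lattice, then it is non-elementary, so $[R,R]$ is again non-trivial and normal.

\begin{lemma}\label{lem;class}
Let $\Gamma$ be a torsion-free lattice with a fibered class. Let $1\neq R\subset N\subset K$ be normal subgroups of $\Gamma$, with $K$ of finite index, and put $D=D(\Gamma,[R,R])$. Assume that $ND=\Gamma$, and that some non-zero homomorphism $K\to\bbZ$ vanishes on $N$.

Then, outside any finite union of proper subspaces of $H^1(K;\bbQ)$, there is a fibered class of $K$ whose kernel is $V$-dense in $\Gamma$.
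\end{lemma}

\begin{proof}
Let $\theta:K\to\bbZ$ be onto and vanish on $N$. From $ND=\Gamma$ we get $K=N(K\cap D)$, so there is $w\in K\cap D$ with $\theta(w)=1$. Put $e=[K:K\cap D]$.

The fibered class of $\Gamma$ restricts to a fibered class of $K$. Remove the given subspaces from the open cone around it in $H^1(K;\bbR)$. What is left is a non-empty open cone, which contains arbitrarily large balls. It therefore contains a class $\psi\in\theta+eH^1(K;\bbZ)$. This class is fibered, and $\psi(w)\equiv1 \pmod e$.

The index of $\psi(K\cap D)$ in $\psi(K)$ divides both $e$ and $\psi(w)$, so it is $1$. For $G=\ker\psi$ this means that $G(K\cap D)=K$, whence $GD=\Gamma$. Also $G\supset[K,K]\supset[R,R]$. By Lemma \ref{lem;criterion}, $G$ is $V$-dense.
\end{proof}

\begin{lemma}\label{lem;asymmetry}
Let $\Gamma$ be a torsion-free uniform lattice with a fibered class, and let $\Lambda$ be a lattice containing $\Gamma$. There are subgroups $R\subset N\subset K$ satisfying the hypotheses of Lemma \ref{lem;class}, and a subspace $\Theta$ of $H^1(K;\bbQ)$ whose stabilizer in $\Lambda$ is $\Gamma$.
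\end{lemma}

\begin{proof}
By Lemma \ref{lem;transverse}, there is a non-elementary subgroup $H<\Gamma$ whose non-trivial elements are transverse to $\calW$. It normalizes no non-trivial finite subgroup of $\Lambda$, because its finite index subgroups have trivial centralizer. By a lemma of Olshanskii \cite[Lemma 3.8]{Ol}, such a subgroup of a hyperbolic group contains an element $\gamma$ of infinite order for which $\langle\gamma\rangle$ is a maximal elementary subgroup. In other words, the stabilizer in $\Lambda$ of the axis $\ell$ of $\gamma$ is $\langle\gamma\rangle$. In particular $\gamma$ is primitive.

Let $x_1\Gamma,\dots,x_t\Gamma$ be the cosets of $\Gamma$ in $\Lambda$ other than $\Gamma$. Choose $m\geq1$ such that all the $u_i=x_i\gamma^mx_i^{-1}$ lie in $\Gamma$. The element $\gamma$ is transverse to $\langle u_i\rangle$. Indeed, otherwise $x_i\ell=g\ell$ for some $g\in\Gamma$, so that $g^{-1}x_i\in\langle\gamma\rangle$ and $x_i\in\Gamma$. Choose also $u_0\neq1$ whose axis is not a $\Gamma$-translate of $\ell$.

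Apply Proposition \ref{prop;quotient} with this $\gamma$, with $\Phi=\{u_0,\dots,u_t\}$, and with $\calH$ the family of the $\langle u_i\rangle$. We get $R$, and then, for $D=D(\Gamma,[R,R])$, we get $N$ and $K$. Let $\Theta$ be the space of classes of $K$ that vanish on $N$. It is non-zero, by (c) applied to $u_0$, so the hypotheses of Lemma \ref{lem;class} hold.

The space $\Theta$ is $\Gamma$-invariant, since $N$ and $K$ are normal. Its classes vanish on $\gamma$, since a power of $\gamma$ lies in $N$. If some element of $x_i\Gamma$ preserved $\Theta$, then so would $x_i$. Every $\theta\in\Theta$ would then satisfy $\theta(u_i)=(x_i^{-1}\theta)(\gamma^m)=0$, contradicting (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo;fiber}]
By Proposition \ref{prop;fibered}, there is a $V$-dense subgroup $\Gamma_1$ of finite index in $\Gamma$, with a fibered class $\psi_1$.

If $M$ has cusps, apply Corollary \ref{coro;quotient_general} to $\Gamma_1$, with $\calH$ and $\Phi$ empty, and with $D=D(\Gamma_1,[R,R])$. Lemma \ref{lem;class} then gives a fibered class of $\Gamma'=K$ whose kernel $G$ is $V$-dense in $\Gamma_1$, hence in $\Gamma$. This is assertion (1).

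Assume now that $M$ is closed. By Theorem \ref{theo;LLR}, $\Lambda=\Lambda(\ker\psi_1)$ is a lattice containing $\Gamma_1$. Apply Lemma \ref{lem;asymmetry} to $\Gamma_1\subset\Lambda$, to obtain $R,N,K$ and $\Theta$. By Lemma \ref{lem;finitely_many}, only finitely many lattices $L$ contain $K$. For each of them, and each homomorphism $\varepsilon:L\to\{\pm1\}$, consider the subspace
\[ E(L,\varepsilon)=\{\theta\in H^1(K;\bbQ) : x\theta=\varepsilon(x)\theta \text{ for all } x\in L\}. \]
By Lemma \ref{lem;class}, there is a fibered class $\psi$ of $K$ that avoids those $E(L,\varepsilon)$ that are proper subspaces, and whose kernel $G_0$ is $V$-dense in $\Gamma_1$.

Put $\Gamma'=\Lambda(G_0)$. This is a lattice containing $K$, and by Lemma \ref{lem;stabilizer} it acts on $\psi$ through a homomorphism $\varepsilon$ to $\{\pm1\}$. So $\psi\in E(\Gamma',\varepsilon)$, and our choice of $\psi$ forces $E(\Gamma',\varepsilon)=H^1(K;\bbQ)$. In particular $x\psi_1=\pm\psi_1$ for all $x\in\Gamma'$, and Lemma \ref{lem;stabilizer} gives $\Gamma'\subset\Lambda$. Moreover $\Gamma'$ preserves $\Theta$, and therefore $\Gamma'\subset\Gamma_1$. As $\Gamma_1$ fixes $\psi_1$, the homomorphism $\varepsilon$ is trivial.

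Thus $\psi$ is fixed by $\Gamma'$, and a non-zero multiple of it extends to a homomorphism $\Gamma'\to\bbZ$. The kernel $G$ of this homomorphism contains $G_0$ with finite index. So $G$ is finitely generated, and it is the fiber group of a fibration of $\bbH^3/\Gamma'$. It is $V$-dense in $\Gamma$ because $G_0$ is, and $\Lambda(G)=\Lambda(G_0)=\Gamma'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro;quotient}]
Take $V=|Q|\,\mathrm{vol}(M)$ in Theorem \ref{theo;fiber}. The lattice $\pi^{-1}(\pi(G))$ contains $G$ and has covolume at most $V$, so it contains $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo;intro}]
If $M_1$ covers $M_2$, its virtual fibers are virtual fibers of $M_2$. Conversely, apply Theorem \ref{theo;fiber} to $M_1$ with $V=\mathrm{vol}(M_2)$. By hypothesis, a conjugate of $\pi_1(M_2)$ contains $G$. It then contains $\pi_1(M_1)$, so $M_1$ covers $M_2$. Under either hypothesis of the last sentence, each manifold covers the other. Their volumes are then equal, and the coverings are isometries.
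\end{proof}

\begin{proof}[Proof of Theorem \ref{theo;genus}]
If $M_1$ covers $M_2$, then clearly $g_{M_2}\leq g_{M_1}$. For the converse, take $G$ and $\Gamma'$ from Theorem \ref{theo;fiber}, applied to $M_1$ with $V=\mathrm{vol}(M_2)$. Let $\phi$ be the monodromy and $g$ the genus of this fibration. Then $g_{M_2}(\phi)\leq g_{M_1}(\phi)\leq g$. So $M_2$ has a virtual fiber $G_2$ of genus at most $g$, with monodromy commensurable with $\phi$.

We argue as in \cite[\S\S2, 3]{DM}. The two mapping tori have a common finite cover, in which the two fibrations lift to the same one. By Mostow rigidity, we may conjugate $\pi_1(M_2)$ by an isometry of $\bbH^3$ so that $G\cap G_2$ has finite index in both $G$ and $G_2$. Then $G_2\subset\Lambda(G)=\Gamma'$. The image of $G_2$ in $\Gamma'/G\cong\bbZ$ is finite, so $G_2$ is a finite index subgroup of $G$. Its genus is at most that of $G$, hence $G_2=G$. Now $\pi_1(M_2)$ contains $G$, and therefore contains $\pi_1(M_1)$.
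\end{proof}

\begin{remark}
The last argument shows that $G$ contains every subgroup of $\PSL$ commensurable with it. So the group $F_0$ of \cite[Proposition 3.6]{DM} is $G$ itself, and the monodromy has class number one in the sense of that paper. Dahmani and Mj obtained class number one for automorphisms of $2$-orbifold groups. We see that it occurs on a closed surface in a finite cover of every closed orientable hyperbolic $3$-manifold.
\end{remark}

\section{Appendix: homology towers of special cube complexes}

Agol proved that subgroups of right-angled Artin groups have, up to finite index, towers of the kind required by his criterion \cite{Ag08}. Koberda and Suciu showed that one can use elementary abelian $p$-covers throughout, for any fixed prime $p$ \cite{KS}. In Proposition \ref{prop;fibered} each prime depends on the previous cover, so we give a variant of their argument that lets the prime vary.

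\begin{lemma}\label{lem;tower}
Let $X_0$ be a compact non-positively curved cube complex satisfying \textup{(S1)}, \textup{(S2)} and \textup{(S3)}, and let $p_0,p_1,\dots$ be any primes. Put $K_0=\pi_1(X_0)$, and let $K_{j+1}$ be the kernel of $K_j\to(H_1(K_j;\bbZ)/\mathrm{torsion})\otimes\bbZ/p_j$. Then $\bigcap_jK_j=1$.
\end{lemma}

\begin{proof}
Let $X_j$ be the cover with group $K_j$. By (S1), each hyperplane $U$ of $X_j$ defines an integral class $i_U$, which counts crossings with signs. The value of $i_U$ on a loop that lifts to a loop in $X_{j+1}$ is divisible by $p_j$.

Let $g\neq1$, and let $\sigma$ be a combinatorial geodesic of the universal cover, from the base vertex to its image under $g$. Let $l$ be its length, and let $h_j\leq l$ be the number of hyperplanes of $X_j$ that the image of $\sigma$ crosses. The sequence $h_j$ is non-decreasing. We claim that $h_{j+1}>h_j$ whenever $h_j<l$.

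Take a shortest subpath $e\tau e'$ of $\sigma$ whose end edges $e,e'$ are dual, in $X_j$, to the same hyperplane $U$. The edges of $\tau$ are dual to pairwise distinct hyperplanes of $X_j$, all different from $U$. Suppose that all of these cross $U$, which includes the case where $\tau$ is empty. By (S3) we can push $e$ across one square for each edge of $\tau$. This gives a geodesic in which $e'$ is immediately preceded by an edge dual to $U$. By (S2) that edge is the reverse of $e'$, which is absurd. So some edge of $\tau$ is dual to a hyperplane $U'$ that does not cross $U$.

Suppose now that $e$ and $e'$ are dual to the same hyperplane of $X_{j+1}$. We can then close up the image of $\tau$ in $X_{j+1}$ by an edge path in the carrier of that hyperplane. In $X_j$, the added path crosses only $U$ and hyperplanes that cross $U$. So $i_{U'}$ takes the value $\pm1$ on a loop that lifts to $X_{j+1}$, a contradiction. Hence $e$ and $e'$ are dual to different hyperplanes of $X_{j+1}$, and the claim follows.

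Therefore $h_j=l$ for some $j$. If $g\in K_j$, then $\sigma$ projects to a loop of $X_j$ that crosses some hyperplane exactly once, and so $g\notin K_{j+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag08} I. Agol, \emph{Criteria for virtual fibering}, J. Topol. 1 (2008).

\bibitem{Ag13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem{AGM} I. Agol, D. Groves and J. F. Manning, \emph{Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. 13 (2009).

\bibitem{AS} I. Agol and M. Stover, \emph{Congruence RFRS towers}, with an appendix by M. H. \c{S}eng\"un, arXiv:1912.10283.

\bibitem{BW} N. Bergeron and D. T. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012).

\bibitem{Bor} A. Borel, \emph{Commensurability classes and volumes of hyperbolic $3$-manifolds}, Ann. Scuola Norm. Sup. Pisa (4) 8 (1981).

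\bibitem{Bow} B. H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem{CSW} D. Calegari, H. Sun and S. Wang, \emph{On fibered commensurability}, Pacific J. Math. 250 (2011).

\bibitem{CF} D. Cooper and D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic $3$-manifolds}, Geom. Topol. 23 (2019).

\bibitem{DM} F. Dahmani and M. Mj, \emph{Class number for pseudo-Anosovs}, arXiv:2210.12824.

\bibitem{FW} D. Futer and D. T. Wise, \emph{Cubulating random quotients of hyperbolic cubulated groups}, arXiv:2106.04497.

\bibitem{GM} D. Groves and J. F. Manning, \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. 143 (2021).

\bibitem{Hag} F. Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, Ann. Math. Qu\'e. 47 (2023).

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

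\bibitem{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012).

\bibitem{KS} T. Koberda and A. I. Suciu, \emph{Residually finite rationally $p$ groups}, Commun. Contemp. Math. 22 (2020).

\bibitem{LRS} J.-F. Lafont, Z. Rao and H. Sun, \emph{Surface subgroups with prescribed finite quotients}, arXiv:2611.13458.

\bibitem{LLR} C. J. Leininger, D. D. Long and A. W. Reid, \emph{Commensurators of finitely generated nonfree Kleinian groups}, Algebr. Geom. Topol. 11 (2011).

\bibitem{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MRgenus} D. B. McReynolds and A. W. Reid, \emph{The genus spectrum of a hyperbolic $3$-manifold}, Math. Res. Lett. 21 (2014).

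\bibitem{MR} D. B. McReynolds and A. W. Reid, \emph{Determining hyperbolic $3$-manifolds by their surfaces}, Proc. Amer. Math. Soc. 147 (2019), arXiv:1511.00222.

\bibitem{Min} A. Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra 304 (2006).

\bibitem{Mj} M. Mj, \emph{On discreteness of commensurators}, Geom. Topol. 15 (2011).

\bibitem{Ol} A. Yu. Olshanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993).

\bibitem{Osin} D. V. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{SW} M. Sageev and D. T. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{Sta} J. Stallings, \emph{On fibering certain $3$-manifolds}, in Topology of $3$-manifolds and related topics, Prentice-Hall, 1962.

\bibitem{Sun} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. 121 (1985).

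\bibitem{Th} W. P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.

\end{thebibliography}

\end{document}
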